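\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[Convex bodies with equal point X-rays]{On the existence of convex bodies\\ with equal X-rays at three points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hammer asked how many X-ray pictures from point sources are needed to identify a planar convex body. In 1986 Vol\v ci\v c proved that four sources in general position always suffice, and that three noncollinear sources suffice if they are outside the body. We show that neither number can be lowered. Given any three noncollinear points, there are arbitrarily many convex bodies having the same X-rays at all three. These bodies miss the line through two of the points, and their directed X-rays at those two points also agree. They are obtained by solving a system of functional equations whose arguments depend on the unknown.
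\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vol\v ci\v c proved in \cite{V} that two planar convex bodies coincide if they have the same X-rays at four points, no three of which are collinear. He also proved that three noncollinear points are enough for bodies that avoid them. Our purpose is to decide whether fewer points can do these jobs. A convex body is a compact convex subset of $\R^2$ with nonempty interior, and its \emph{X-ray at the point $p$} assigns to each line through $p$ the length of the chord cut on that line. If half lines issuing from $p$ are used instead of lines, one obtains the \emph{directed X-ray} at $p$.

The question comes from Hammer \cite{H}, who asked how many pictures are needed to reconstruct a convex hole in a homogeneous solid, when the rays are parallel and when they come from a point. For parallel rays, Gardner and McMullen \cite{GM} showed that four well chosen directions suffice, while three never do. The first results for point sources are due to Falconer \cite{F1,F2} and Gardner \cite{G1}. A body is determined by its X-rays at two interior points. It is also determined by its X-rays at two exterior points, if the line through them meets the interior of the body and one knows in which of the three parts of the line this happens. In both cases the chord on that line is found first, and the boundary is then recovered by an iteration that converges to the line. This method gives no conclusion when the line misses the body. The history of the subject and its open questions can be found in \cite[Section A2]{CFG} and \cite[Chapter 5]{G2}.

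These results leave two problems, which to the best of our knowledge have remained open.

\medskip
Problem A: do the directed X-rays at two points determine every convex body that misses the line through them?

\medskip
Problem B: do the X-rays at three noncollinear points determine every convex body?
\medskip

We will show in Theorem \ref{thm:main} that both answers are negative, for every choice of the points. One construction settles both. Given noncollinear points $p_0,p_1,p_2$, we find as many convex bodies as we wish that have the same X-rays at the three points, contain $p_0$ in their interiors, and miss the line $p_1p_2$. Hence the number of pictures in Hammer's problem is exactly three for sources outside the body, and exactly four for unrestricted sources in general position.

The bodies differ in finitely many thin lens shaped regions, and each arc bounding these regions has to perform three tasks, one for each source. We handle this with an idea from the work of Guti\'errez and Sabra \cite{GS} on dichromatic lenses, where the same surfaces must refract two colors. There the two tasks are linked by a reparametrization depending on the unknown, and this produces a functional equation of a type introduced by Rogers \cite{R}. Because the reparametrization does not increase distances, the equation can be solved by an iteration that is bounded in a strong norm and contracts in a weaker one. The solutions in \cite{GS} are defined near a fixed point of the reparametrization. Our regions must close up at both ends, so we need a global version, Theorem \ref{thm:functional}. It uses the fact that our system has more unknowns than equations: near each point we select the unknowns to solve for in such a way that all the resulting reparametrizations contract. Section \ref{sec:functional}, which contains this theorem, does not depend on the rest of the paper.

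The system is derived in Sections \ref{subsec:configuration} and \ref{subsec:derivation}, and in Section \ref{subsec:converse} we turn its solutions into convex bodies. When $p_1$ and $p_2$ are at infinity it has explicit solutions, modeled on the regular polygon examples for parallel rays \cite{Gi,GM}. Sections \ref{subsec:algebraic}--\ref{subsec:range} show that one of these solutions is nondegenerate, and in Section \ref{subsec:existence} the two sources are brought to a finite distance. Three collinear sources are not treated here, see Remark \ref{rmk:final}.

Related positive results include the reconstruction algorithms in \cite{GK}, the extension of the four point theorem to planes of constant curvature in \cite{DP}, and the uniqueness theorem for chords tangent to two interior bodies in \cite{YZ}.

\section{Preliminaries}

We need two elementary facts. The first is the classical projective invariance of line integrals, which allows us to send two sources to infinity at the cost of a weight.

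\begin{lemma}\label{lm:projective}
Let $\xi_0,\xi_1$ be independent linear forms on $\R^2$ with dual basis $e_0,e_1$. Let $\xi=\xi_0+\xi_1$, $\delta>0$, and
\[
w_\delta(z)=(1+\delta\,\xi(z))^{-2},\qquad \Pi(z)=\frac{z}{1+\delta\,\xi(z)}.
\]
Suppose $K,K'$ are convex bodies in $\{1+\delta\xi>0\}$ such that $\int_{K\cap\ell}w_\delta\,ds=\int_{K'\cap \ell}w_\delta\,ds$ whenever $\ell$ is a line through $0$ or a level line of $\xi_0$ or of $\xi_1$. Then $\Pi(K)$ and $\Pi(K')$ are convex bodies with the same X-rays at $0$, $e_0/\delta$ and $e_1/\delta$, and they miss the line through the last two points.
\end{lemma}

\begin{proof}
$\Pi$ is a projective bijection from $\{1+\delta\xi>0\}$ onto $\{\delta\xi<1\}$, and $\{\delta\xi=1\}$ is the line through $e_0/\delta$ and $e_1/\delta$. It preserves convexity and lines through $0$, and lines parallel to $e_i$ correspond to lines through $e_i/\delta$. Moreover
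\[
\frac{d}{dt}\Pi(z+tv)=w_\delta(z+tv)\,\bigl[(1+\delta\xi(z))\,v-\delta\xi(v)\,z\bigr].
\]
So the length of $\Pi(K\cap\ell)$ is $\int_{K\cap\ell}w_\delta\,ds$ times a factor that does not depend on $K$.
\end{proof}

The second fact will be used to assemble convex bodies from short arcs.

\begin{lemma}\label{lm:assembly}
Let $\Sigma=-\Sigma$ be a finite subset of the unit circle with at least four points. There is $\rho>0$ with the following property. For each $\zeta\in\Sigma$, let $M_\zeta$ be a matrix within distance $\rho$ of an orthogonal matrix sending $(0,1)$ to $\zeta$. Let $\Gamma_\zeta$ be the graph of a concave $C^1$ function on a compact interval, with slopes in $(-\rho,\rho)$, and lying within distance $\rho$ of $(0,1)$. Then the arcs $M_\zeta\Gamma_\zeta$, together with the segments joining consecutive arcs, bound a convex body having $0$ in its interior.
\end{lemma}

\begin{proof}
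If $\rho$ is small, the convex hull of the arcs has $0$ in its interior, and each tangent line to $M_\zeta\Gamma_\zeta$ is close to the tangent to the circle at $\zeta$. Such a line leaves the other arcs on the side of the origin, and by concavity it does the same with $M_\zeta\Gamma_\zeta$. So all the arcs are on the boundary of the hull. Between two consecutive arcs this boundary has no extreme points, and is therefore a segment.
\end{proof}

\section{Functional equations with expanding arguments}\label{sec:functional}

Let $I=[0,1]$. We are given two finite sets, whose elements are called \emph{arcs} $\gamma$ and \emph{equations} $e$. Each arc is incident to three equations, and incidence is denoted by $\gamma\sim e$. Let $X^k$ and $Y^k$ be the spaces of families $u=(u_\gamma)$ and $g=(g_e)$, respectively, of functions in $C^k(I)$ vanishing at $0$ and $1$. The norm $\|\cdot\|_k$ is the largest sup norm of a derivative of order at most $k$ of a component.

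A \emph{system of coefficients} is a family $c=(a_{\gamma e},\pi_{\gamma e})_{\gamma\sim e}$, where the functions $a_{\gamma e}$ have no zeros in $I$ and the $\pi_{\gamma e}$ are increasing diffeomorphisms of $I$. It defines the operator
\[
(L_cu)_e=\sum_{\gamma\sim e}(a_{\gamma e}\,u_\gamma)\circ\pi_{\gamma e}^{-1}.
\]
A \emph{selection} $\sigma$ assigns to each equation $e$ an arc $\sigma(e)\sim e$. A \emph{move} of $\sigma$ is a pair $e\to e'$ with $e'\neq e$ and $\sigma(e)\sim e'$, and the map of this move is $\pi_{\sigma(e)e'}\circ\pi_{\sigma(e)e}^{-1}$.

\begin{definition}\label{def:expanding}
The system $c$ is expanding if for each $x\in I$ there are a selection $\sigma$ and an integer $p\geq1$ such that, for every chain $e_0\to e_1\to\cdots\to e_p$ of moves of $\sigma$, the composition $\psi$ of their maps satisfies $\psi'(x)>1$.
\end{definition}

\begin{theorem}\label{thm:functional}
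Let $c_0$ be a $C^\infty$ expanding system. The following holds for every sufficiently large $k$.
\begin{enumerate}[(i)]
\item $L_{c_0}X^k$ is closed and has finite codimension in $Y^k$.
\item Let $Z$ be a complement of $L_{c_0}X^k$ in $Y^k$. Let $a_{\gamma e}(\tau,x,v)$ and $\pi_{\gamma e}(\tau,x,v)$ be smooth for $x\in I$ and $(\tau,v)$ near $0\in\R^2\times\R$. Assume they reduce to $c_0$ when $(\tau,v)=0$, and that $\pi_{\gamma e}(\tau,x,0)=x$ for $x=0,1$. Denote by $c(\tau,u)$ the system obtained by substituting $v=u_\gamma(x)$. Then there is $C$ such that, whenever $|\tau|$ and $\|g\|_k$ are small enough, $g\in Y^k$, there exists $u\in X^{k-1}$ with
\[
L_{c(\tau,u)}u-g\in Z,\qquad \|u\|_{k-1}\leq C\|g\|_k.
\]
\end{enumerate}
\end{theorem}

Estimate \eqref{eq:LY} below is of the type used by Lasota and Yorke \cite{LY} for expanding maps. The final iteration is modeled on \cite[Section 4]{GS}.

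\begin{proof}
Let $\mathcal U$ be a small $C^k$ neighborhood of $c_0$ among systems of coefficients. We will use finite sums $V_c$ of operators $g\mapsto b\cdot(g\circ\psi^{-1})$, where $b$ and $\psi$ are formed from $c$ and fixed smooth functions by finitely many products, quotients, compositions and inversions. By the chain rule and the mean value theorem, for $c,c'\in\mathcal U$,
\begin{equation}\label{eq:basic}
\|V_cg\|_l\leq C\|g\|_l\quad(l=k-1,k),\qquad \|(V_c-V_{c'})g\|_{k-1}\leq C\|c-c'\|_{k-1}\|g\|_k.
\end{equation}
Also, for fixed $g\in C^k$, the map $c\mapsto V_cg$ is continuous in the $C^k$ norms. We divide the proof into four steps.

\setcounter{step}{0}
\begin{step}
If $k$ is large, there are operators $R_c,T_c$ of the above form with $L_cR_c=1-T_c$ and
\begin{equation}\label{eq:LY}
\|T_cg\|_l\leq\tfrac1{10}\|g\|_l+C\|g\|_{l-1},\qquad l=k-1,k,\quad c\in\mathcal U.
\end{equation}
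\end{step}

For a selection $\sigma$ let
\[
(R_\sigma g)_\gamma=\sum_{e:\,\sigma(e)=\gamma}\frac{g_e\circ\pi_{\gamma e}}{a_{\gamma e}},\qquad T_\sigma=1-L_cR_\sigma.
\]
Then $(T_\sigma g)_{e'}$ is a sum of terms $b\cdot (g_e\circ\psi^{-1})$, one for each move $e\to e'$, where $\psi$ is the map of the move. By compactness there are a finite smooth partition of unity $\{\chi_i\}$ on $I$, selections $\sigma_i$, integers $p_i$ and a number $\vartheta>1$, such that $\psi'\geq\vartheta$ on the support of $\chi_i$ for all chains of $p_i$ moves of $\sigma_i$, and for all $c$ in a $C^1$ neighborhood of $c_0$. Set
\[
R_c=\sum_iR_{\sigma_i}\bigl(1+T_{\sigma_i}+\cdots+T_{\sigma_i}^{p_i-1}\bigr)\chi_i,\qquad T_c=\sum_iT_{\sigma_i}^{p_i}\chi_i.
\]
Then $L_cR_c=1-T_c$, and each component of $T_cg$ is a sum of terms $b\cdot(\chi_ig_e)\circ\psi^{-1}$. In its derivative of order $l$, the terms containing $g^{(l)}$ are bounded by $C_0\vartheta^{-l}\|g\|_l$, with $C_0$ independent of $l$. The other terms, and the derivatives of lower order, are bounded by $C\|g\|_{l-1}$. So it is enough to take $k\geq3$ with $C_0\vartheta^{1-k}\leq 1/10$.

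\begin{step}
Statement (i) holds.
\end{step}

Let $J$ be the operator that replaces each component by its Bernstein polynomial of a fixed degree. It has finite rank, preserves the values at $0$ and $1$, and $\|Jg\|_l\leq\|g\|_l$. As the degree grows, $J\to1$ strongly on $C^{l-1}$, and hence uniformly on the unit ball of $C^l$, which is precompact in $C^{l-1}$. By \eqref{eq:LY} we can then fix the degree so that
\[
\|T_c(1-J)\|\leq 1/4\quad\text{on $Y^{k-1}$ and on $Y^k$},\qquad c\in\mathcal U.
\]
Thus $L_{c_0}R_{c_0}=\bigl(1-T_{c_0}(1-J)\bigr)-T_{c_0}J$ is a Fredholm operator on $Y^k$. Its range is contained in $L_{c_0}X^k$, and (i) follows.

\begin{step}
After reducing $\mathcal U$, there are linear operators $P_c:Y^l\to X^l$, $l=k-1,k$, satisfying \eqref{eq:basic} and $L_cP_cg-g\in Z$.
\end{step}

On the finite dimensional range of $J$ choose a linear map $S$ into $X^k$ with $L_{c_0}Sg-g\in Z$. Let
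\[
S_c=R_c(1-J)+SJ,\qquad Q_c=T_c(1-J)-(L_c-L_{c_0})SJ.
\]
Then $L_cS_cg-(1-Q_c)g\in Z$. Since $SJ$ has finite rank and values in $X^k$, the norm of $(L_c-L_{c_0})SJ:Y^{k-1}\to Y^k$ tends to zero as $c\to c_0$. So we may assume $\|Q_c\|\leq1/2$ on both spaces, and we take $P_c=S_c(1-Q_c)^{-1}$. The operators $S_c$ and $Q_c$ satisfy \eqref{eq:basic}. So does $P_c$, because
\[
(1-Q_c)^{-1}-(1-Q_{c'})^{-1}=(1-Q_c)^{-1}(Q_c-Q_{c'})(1-Q_{c'})^{-1}.
\]

\begin{step}
Statement (ii) holds.
\end{step}

Let $u^0=0$ and $u^{i+1}=P_{c(\tau,u^i)}\,g$. If $|\tau|$ and $\|g\|_k$ are small, induction gives $\|u^i\|_k\leq C\|g\|_k$ and $c(\tau,u^i)\in\mathcal U$. Here the maps $\pi_{\gamma e}$ fix $0$ and $1$ because $u^i$ vanishes at those points. From \eqref{eq:basic},
\[
\|u^{i+1}-u^i\|_{k-1}\leq C'\|g\|_k\,\|u^i-u^{i-1}\|_{k-1}\leq\tfrac12\|u^i-u^{i-1}\|_{k-1}.
\]
Hence $u^i$ converges in $X^{k-1}$ to some $u$. Since $Z$ has finite dimension, the relation $L_{c(\tau,u^i)}u^{i+1}-g\in Z$ passes to the limit.
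\end{proof}

\section{Three point sources: Problems A and B}

This section is devoted to the proof of our main result.

\begin{theorem}\label{thm:main}
Let $p_0,p_1,p_2\in\R^2$ be noncollinear, and let $r\geq1$ be an integer. There exist $2^r$ distinct convex bodies having the same X-rays at $p_0$, $p_1$ and $p_2$. They contain $p_0$ in their interiors and miss the line through $p_1$ and $p_2$. In particular, they have the same directed X-rays at $p_1$ and at $p_2$.
\end{theorem}

The last assertion follows from the others, since all the bodies are on the same side of the line $p_1p_2$.

\subsection{The configuration}\label{subsec:configuration}

Let $n=77$ and $N=2n$. We need $n$ to be odd, and its size is used in Proposition \ref{prop:expanding}. The indices $i,j$ are taken modulo $N$. Define
\[
\xi_j(z)=z_1\quad\text{for $j$ even},\qquad \xi_j(z)=z_1\cos\frac\pi n-z_2\sin\frac\pi n\quad\text{for $j$ odd}.
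\]
Fix $r$ distinct numbers $\p\in(0,\pi/(2n))$. Let $\Sigma$ be the set of points of the unit circle with arguments $\pm\p+l\pi/n$, $l\in\mathbb Z$, for these values of $\p$, and let $\rho$ be given by Lemma \ref{lm:assembly}. Until the end of Section \ref{subsec:existence} we work with one value of $\p$.

Consider angles $\p_j$ close to $\p_j^*=\p+j\pi/n$, $0\leq j\leq N$, with $\p_N=\p_0+2\pi$ and
\begin{equation}\label{eq:closing}
\sum_{j=0}^{N-1}(-1)^j\log\sin(\p_{j+1}-\p_j)=0.
\end{equation}
The angles $\p_j^*$ satisfy \eqref{eq:closing}, and at that point each partial derivative of the sum is $\pm2\cot(\pi/n)$. So $\p_0,\dots,\p_{N-2}$ are free, and $\p_{N-1}$ is a smooth function of them whose partial derivatives do not vanish. By \eqref{eq:closing}, the sequence defined by $r_0=1$ and $r_jr_{j+1}\sin(\p_{j+1}-\p_j)=\sin(\pi/n)$ has $r_N=r_0$. Set
\[
\omega_j(z)=r_j(z_1\sin\p_j+z_2\cos\p_j),\qquad m_j=\tan\p_j,
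\]
and define matrices $M_i$ by
\begin{equation}\label{eq:matrices}
\xi_i\circ M_i=\omega_i,\qquad \xi_{i+1}\circ M_i=\omega_{i+1}.
\end{equation}
The choice of the $r_j$ gives $|\det M_i|=1$.

For the angles $\p_j^*$ we get orthogonal matrices $M_i^*$. The point $M_i^*(0,1)$ has argument $\p_i^*$ for $i$ even and $-\p_{i+1}^*$ for $i$ odd. Since $n$ is odd, the points $\pm M_i^*(0,1)$ are the $2N$ distinct points with arguments $\pm\p+l\pi/n$. None of the $\p_j^*$ is a multiple of $\pi/2$, so we can fix $\kappa>0$ with $10\kappa<\min\{\rho,\min_j|\tan\p_j^*|\}$. We call the angles $\p_j$ \emph{admissible} if they satisfy \eqref{eq:closing} and are in a fixed neighborhood of $(\p_j^*)$, so small that
\[
|M_i-M_i^*|<\rho,\qquad |m_j|>5\kappa,\qquad 0<m_0<m_1<\cdots<m_{38},\qquad m_{39}<0.
\]

We next describe two model regions. Fix $h,q\in C^\infty(I)$ such that
\begin{gather*}
h=x\ \text{ on }[0,\tfrac13],\qquad h''<0\ \text{ on }(\tfrac13,\tfrac23),\qquad h=1-x\ \text{ on }[\tfrac23,1],\\
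q=x\ \text{ on }[0,\tfrac19],\qquad q''<0\ \text{ on }(\tfrac19,\tfrac29),\qquad q'=\tfrac12\ \text{ on }[\tfrac29,1],
\end{gather*}
and extend them affinely outside $I$. For a rational number $0<\eps<\kappa/2$, to be chosen, define the concave functions
\begin{equation}\label{eq:curves}
f^{A0}=\kappa h,\qquad f^{B0}=\kappa(h+q),\qquad f^{S1}=f^{S0}+\eps h\quad(S=A,B).
\end{equation}
The region $S$ lies between the lower curve $f^{S0}$ and the upper curve $f^{S1}$, which meet at the two \emph{tips} $x=0,1$. The regions $A$ and $B$ have vertical chords of equal lengths. All slopes in \eqref{eq:curves} are less than $3\kappa$ in absolute value, so the curves are transversal to the lines $y+m_jx=\text{const}$.

\subsection{The equations for the boundary arcs}\label{subsec:derivation}

Let $\tau=(\delta,\nu)$ be small. The parameter $\delta$ is the one in Lemma \ref{lm:projective}, and $\nu$ will make the arcs strictly concave. Our arcs are the $4N$ triples $\gamma=(i,S,\iota)$ with $S\in\{A,B\}$ and $\iota\in\{0,1\}$; the four arcs with first index $i$ form the \emph{site} $i$. For small $u\in X^2$ let
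\begin{equation}\label{eq:perturbed}
y_\gamma(x)=f^{S\iota}(x)+\nu x(1-x)+u_\gamma(x),
\end{equation}
and let $S_i=\{(x,y):x\in I,\ y_{(i,S,0)}(x)\leq y\leq y_{(i,S,1)}(x)\}$. The upper curve is strictly above the lower one on $(0,1)$, since $|u_\gamma|\leq C\|u\|_1h$. We place these regions near the points $\pm M_i(0,1)$ by setting
\[
\Xi(x,y)=(1+\delta y)\,(\delta x,1),\qquad A_i^*=M_i\,\Xi(A_i),\qquad B_i^*=-M_i\,\Xi(B_i).
\]
The map $\Xi$ has Jacobian $\delta^2(1+\delta y)$, and sends vertical lines to lines through the origin. With $t_j(x,y)=y+m_jx+\delta m_jxy$ we have
\begin{equation}\label{eq:tj}
1+\delta t_j=(1+\delta y)(1+\delta m_jx),\qquad \omega_j\circ\Xi=r_j\cos\p_j\,(1+\delta t_j).
\end{equation}
In the coordinates $(x,y)$ the weight becomes $w_i^A=w_\delta\circ M_i\circ\Xi$ or $w_i^B=w_\delta\circ(-M_i)\circ\Xi$. These functions are smooth in $(\delta,x,y)$, and equal to $1$ when $\delta=0$.

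Let $D_i^S(x)$ be the density of the image under $(x,y)\mapsto x$ of the measure $w_i^S\,dx\,dy$ on $S_i$. For $j=i,i+1$, let $D_{i,j}^S(t)$ be the density of the image under $t_j$ of the measure $(1+\delta y)\,w_i^S\,dx\,dy$ on $S_i$. The last function lives on the interval $I_j^S$ between the values of $t_j$ at the tips, which depends neither on $u$ nor on $i$. The system to be solved is
\begin{equation}\label{eq:system}
\begin{cases}
E_i^0:=D_i^A-D_i^B=0,\\
E_j^A:=D_{j,j}^A-D_{j-1,j}^A=0,\\
E_j^B:=D_{j-1,j}^B-D_{j,j}^B=0.
\end{cases}
\end{equation}
We label these $3N$ equations $(i,0)$, $(j,A)$, $(j,B)$, and write $E=E(\tau,u)$ for the family of their left hand sides. The arc $(i,S,\iota)$ is incident to $(i,0)$, $(i,S)$ and $(i+1,S)$.

To put \eqref{eq:system} in the form of Section \ref{sec:functional}, call \emph{base curves} the curves \eqref{eq:perturbed} with $u=0$. We identify $I_j^S$ with $I$, labeling each level curve of $t_j$ by the abscissa of its intersection with the lower base curve of $S$. For $e=(j,S)$, let $\pi_{\gamma e}(\tau,x,v)$ be the label of the level curve through the point at height $v$ above the base curve of $\gamma$ at $x$. For $e=(i,0)$, let $\pi_{\gamma e}(\tau,x,v)=x$.

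Each density is the integral of a smooth positive function along a level curve of $x$ or $t_j$, between its intersections with the two arcs of $S_i$. If one end of the path is moved along the level curve, from the base curve to the point at height $v$ above it at $x$, the integral changes by a smooth function of $(\tau,x,v)$ that vanishes for $v=0$. Including the signs in \eqref{eq:system}, we write this change as $a_{\gamma e}(\tau,x,v)\,v$. We obtain the exact identity
\begin{equation}\label{eq:quasilinear}
E(\tau,u)=E(\tau,0)+L_{c(\tau,u)}u.
\end{equation}
The family $E(\tau,0)$ is smooth in $(\tau,x)$ and vanishes at $x=0,1$. It also vanishes when $\delta=0$, for every $\nu$. Indeed, the weights are then $1$, the regions $S_i$ do not depend on $i$, and $D_i^A=D_i^B=\eps h$. Hence
\begin{equation}\label{eq:error}
\|E(\tau,0)\|_k\leq C_k|\delta|.
\end{equation}

Let $c_0=c(0,0)$. For this system $\pi_{\gamma e}$ is the identity, except when $\gamma$ is an upper arc and $e=(j,S)$. In that case it is the map $U=U_j^S$ determined by
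\begin{equation}\label{eq:U}
\int_x^{U(x)}\bigl(m_j+(f^{S0})'\bigr)=\eps h(x).
\end{equation}
The operator $L_{c_0}$ is obtained from \eqref{eq:system} by letting the arc $\gamma=(i,S,\iota)$ contribute
\begin{equation}\label{eq:linearized}
\pm u_\gamma(x)\ \text{ to }D_i^S(x),\qquad \pm\frac{u_\gamma(x)}{|m_j+(f^{S\iota})'(x)|}\ \text{ to }D_{i,j}^S\bigl(m_jx+f^{S\iota}(x)\bigr),
\end{equation}
with the plus sign for upper arcs and the minus sign for lower arcs. In particular the coefficients $a_{\gamma e}$ have no zeros.

The equations \eqref{eq:system} are not independent. For $g\in Y^0$, regarding $g_j^S$ as a function on $I_j^S$, define the following $N+2$ functionals, which depend continuously on $\tau$:
\begin{align*}
\Lambda_j(g)&=\sum_S\int\frac{g_j^S(t)}{1+\delta t}\,dt-\int\frac{g_j^0(x)-g_{j-1}^0(x)}{1+\delta m_jx}\,dx,\qquad\quad
\Lambda'(g)=\sum_j\int g_j^A(t)\,dt,\\
\Lambda''(g)&=\sum_j\left[\sum_S\int\frac{t\,g_j^S(t)}{1+\delta t}\,dt-\int\frac{m_jx\,\bigl(g_j^0(x)-g_{j-1}^0(x)\bigr)}{1+\delta m_jx}\,dx\right].
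\end{align*}

\begin{lemma}\label{lm:identities}
If $\delta\neq0$, these functionals vanish on $E(\tau,u)$ for every small $u$.
\end{lemma}

\begin{proof}
By \eqref{eq:tj}, $\int D_{i,j}^S(1+\delta t)^{-1}dt=\int D_i^S(1+\delta m_jx)^{-1}dx$, so $\Lambda_j(E)=0$. Since $\int D_{i,i}^S=\int D_{i,i+1}^S$, we have $\sum_j\int E_j^S=0$ for $S=A,B$; in particular $\Lambda'(E)=0$. Finally $\delta\Lambda''(E)+\sum_j\Lambda_j(E)=\sum_{j,S}\int E_j^S=0$.
\end{proof}

\subsection{Solutions of \eqref{eq:system} yield interchangeable regions}\label{subsec:converse}

Split the $2N$ regions into the two families
\[
\mathcal F=\{A_i^*:i\text{ even}\}\cup\{B_i^*:i\text{ odd}\},\qquad \mathcal F'=\{A_i^*:i\text{ odd}\}\cup\{B_i^*:i\text{ even}\}.
\]

\begin{proposition}\label{prop:converse}
Suppose $\tau$ and $u\in X^2$ are small, $\delta>0$, $E(\tau,u)=0$, and $y_\gamma''<0$ for all $\gamma$. Then:
\begin{enumerate}[(i)]
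\item the image under $\Xi$ of the graph of each $y_\gamma$ is a strictly concave graph satisfying the conditions on $\Gamma_\zeta$ in Lemma \ref{lm:assembly};
\item if $\ell$ is a line through $0$ or a level line of $\xi_0$ or of $\xi_1$, then
\[
\sum_{O\in\mathcal F}\int_{O\cap\ell}w_\delta\,ds=\sum_{O\in\mathcal F'}\int_{O\cap\ell}w_\delta\,ds.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y=y_\gamma$ and $(z_1(x),z_2(x))=\Xi(x,y(x))$. This curve is at distance $O(\delta)$ from $(0,1)$, $z_1'>0$, and its slope is $y'/(1+O(\delta))$, which is less than $4\kappa<\rho$ in absolute value. In addition
\[
z_1'z_2''-z_2'z_1''=\delta^2\bigl[(1+\delta y)\,y''-2\delta\,(y')^2\bigr]<0,
\]
which proves (i).

By \eqref{eq:matrices}, $\xi_j\circ M_{j-1}=\xi_j\circ M_j=\omega_j$, and both matrices preserve area. So by \eqref{eq:tj}, the equation $E_j^S=0$ says that the measures $w_\delta\,dz$ on $S_{j-1}^*$ and on $S_j^*$ have the same image under $\xi_j$. The densities of these images are the integrals of $w_\delta$ over the chords on the level lines of $\xi_j$. They are continuous by transversality, and so they agree on every level line. When $j$ runs over the indices of one parity and $S=A,B$, the pairs $\{S_{j-1}^*,S_j^*\}$ match $\mathcal F$ with $\mathcal F'$. This gives (ii) for $\xi_0$ and $\xi_1$.

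A line through $0$ meets $A_i^*$ if and only if it meets $B_i^*$. In that case the two chords are the images of vertical chords of $A_i$ and $B_i$ with the same abscissa $x$, and on both $ds=\delta\,|M_i(\delta x,1)|\,dy$. Since $E_i^0=0$, the two integrals agree. The pairs $\{A_i^*,B_i^*\}$ also match $\mathcal F$ with $\mathcal F'$, and (ii) follows.
\end{proof}

\subsection{On the algebraic system at the tips}\label{subsec:algebraic}

Near a tip, the curves $f^{A0}$, $f^{A1}$, $f^{B0}$, $f^{B1}$ are straight, with slopes $a$, $a+\eps'$, $b$, $b+\eps'$, where
\[
(a,b,\eps')=(\kappa,2\kappa,\eps)\ \text{ at }x=0,\qquad (a,b,\eps')=(-\kappa,-\kappa/2,-\eps)\ \text{ at }x=1.
\]
In both cases $0<|\eps'|<|a-b|$. Let
\[
\lambda(m)=1+\frac{\eps'}{m+a},\qquad \mu(m)=1+\frac{\eps'}{m+b}.
\]
Near the tip, $U_j^A$ and $U_j^B$ are the dilations with positive ratios $\lambda_j=\lambda(m_j)$ and $\mu_j=\mu(m_j)$. For $s\in\C$ we consider the following linear system for $v,v'\in\C^N$:
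\begin{equation}\label{eq:algebraic}
(\lambda_j^s-1)\,v_j,\quad(\mu_j^s-1)\,v_j',\quad v_j-v_j'\qquad\text{are independent of }j.
\end{equation}

\begin{lemma}\label{lm:algebraic}
For almost every choice of admissible angles the $m_j$ are distinct and, for every rational $\eps\in(0,\kappa/2)$, both tips, and every $s\in\C\setminus\{0,1,-1\}$, the system \eqref{eq:algebraic} has only the zero solution.
\end{lemma}

\begin{proof}
Each $\p_j$, and each difference of two of them, has nonzero gradient with respect to the free angles. So almost surely the $m_j$ are distinct and avoid any given countable set. It is enough to treat one $\eps$ and one tip. The function $\log\lambda(m)/\log\mu(m)$ is analytic for $|m|>5\kappa$, never equals $1$, and tends to $1$ as $m\to\pm\infty$. Hence it takes rational values only on a countable set, and we may assume all the quotients $\log\lambda_j/\log\mu_j$ are irrational.

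Let $v,v'$ solve \eqref{eq:algebraic} with $s\neq0,\pm1$, and let $d=(d_1,d_2,d_3)$ be the three common values. Suppose $d=0$. Then $v=v'$, and $v_j\neq0$ would give $\lambda_j^s=\mu_j^s=1$, contradicting the irrationality. So $v=v'=0$.

If $d\neq0$, every $m_j$ is a zero of
\[
H_{s,d}(m)=d_1(\mu(m)^s-1)-d_2(\lambda(m)^s-1)-d_3(\lambda(m)^s-1)(\mu(m)^s-1).
\]
We claim that $H_{s,d}$ does not vanish on an interval. Otherwise
\[
d_1\,\phi(m+a)-d_2\,\phi(m+b)=d_3,\qquad \phi(z)=\frac1{(1+\eps'/z)^s-1}.
\]
The function $\phi$ is meromorphic in $\C$ minus the segment from $0$ to $-\eps'$, so this identity extends to the complement of two disjoint segments. If $s$ is not an integer, $\phi$ has different boundary values on the two sides of its segment, and this forces $d_1=d_2=0$. If $s$ is an integer, then $|s|\geq2$, the function $\phi$ is rational and has finite poles, and all of them are on the line $\operatorname{Re}z=-\eps'/2$. As $a\neq b$, again $d_1=d_2=0$. Then $d_3=0$ too, and the claim is proved.

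By the claim, each $m_j$ is a simple zero of the real or the imaginary part of some derivative of $H_{s,d}$, possibly of order zero. The parameter $(s,d)$ ranges over an open subset of $\R^8$. By the implicit function theorem, $(m_0,\dots,m_8)$ then belongs to a fixed countable union of smooth images of open subsets of $\R^8$. This is a null set in $\R^9$, and $\p_0,\dots,\p_8$ are free. So almost surely the case $d\neq0$ does not occur.
\end{proof}

From now on the angles are fixed as in Lemma \ref{lm:algebraic}.

\subsection{The expansion property}\label{subsec:expansion}

The selections will be produced from a system of potentials, a device familiar from the assignment problem and max-plus algebra \cite{B}.

\begin{proposition}\label{prop:expanding}
If $\eps$ is sufficiently small, then $c_0$ is expanding.
\end{proposition}

\begin{proof}
From \eqref{eq:U}, $U_j^S(x)=x+O(\eps)$ and $\log(U_j^S)'(x)=\eps\,\alpha^S(m_j,x)+O(\eps^2)$ uniformly on $I$, where
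\[
\alpha^S(m,x)=\frac{d}{dx}\,\frac{h}{m+(f^{S0})'}=\frac{h'\,\bigl(m+(f^{S0})'\bigr)-h\,(f^{S0})''}{\bigl(m+(f^{S0})'\bigr)^2}.
\]
Thus $\log\pi_{\gamma e}'=\eps\,\alpha_{\gamma e}+O(\eps^2)$, with $\alpha_{\gamma e}=\alpha^S(m_j,\cdot)$ if $\gamma$ is an upper arc and $e=(j,S)$, and $\alpha_{\gamma e}=0$ otherwise. These functions do not depend on $\eps$.

Fix $x\in I$. Given real numbers $\theta_e$, we call $\theta_e+\alpha_{\gamma e}(x)$ the \emph{level} of $e$ on $\gamma$.

\setcounter{step}{0}
\begin{step}
It is enough to find, for each $x$, numbers $\theta_e$ and a selection $\sigma$ such that each $e$ has a strictly smaller level on $\sigma(e)$ than the other two equations incident to $\sigma(e)$.
\end{step}

Let $\eta_0>0$ be the smallest of these differences of levels. Along a chain of $p$ moves the terms $\theta_e$ telescope, and we get
\[
\sum_{l=0}^{p-1}\bigl(\alpha_{\sigma(e_l)e_{l+1}}-\alpha_{\sigma(e_l)e_l}\bigr)(x)\geq p\,\eta_0-2\max_e|\theta_e|.
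\]
Choose $p$ so that the right hand side exceeds $1$. Then all these sums exceed $1$ in a neighborhood of $x$, and there $\log\psi'\geq\eps-O(\eps^2)$. Finitely many such neighborhoods cover $I$, and so $c_0$ is expanding for small $\eps$.

\medskip
Write $\alpha_j^S=\alpha^S(m_j,x)$ and $\beta^S(i)=\min\{|\alpha_i^S|,|\alpha_{i+1}^S|\}$.

\begin{step}
There are three consecutive indices $j_0,j_0+1,j_0+2$, and two distinct indices $k_A,k_B$ different from them, such that for $S=A,B$:
\begin{enumerate}[(a)]
\item $\alpha_j^S\neq0$ for $j\neq k_S$;
\item $\alpha_{j_0}^S,\alpha_{j_0+1}^S,\alpha_{j_0+2}^S$ are distinct and have the same sign;
\item $\beta^A-\beta^B$ takes different values at the sites $j_0$ and $j_0+1$.
\end{enumerate}
\end{step}

We regard $\alpha^S$ as a function of $m$. Its numerator has degree at most one. It is not the zero polynomial, because if $h'(x)=0$, then $x\in(1/3,2/3)$ and the numerator equals $-\kappa hh''>0$. Also, $\alpha^A$ and $\alpha^B$ have no common zero. In fact, if $x\leq1/3$, then $\alpha^A=1/(m+\kappa)$. If $x>1/3$, the numerators differ by $\kappa h'/2$, and both are positive when $h'=0$.

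The functions $\alpha^A$ and $\alpha^B$ have poles at different points, since $q'>0$. Hence none of the six rational functions
\[
\alpha^A,\quad\alpha^B,\quad\partial_m\alpha^A,\quad\partial_m\alpha^B,\quad\partial_m(\alpha^A+\alpha^B),\quad\partial_m(\alpha^A-\alpha^B)
\]
is identically zero, and together they have at most $1+1+1+1+4+4=12$ zeros. One of the $13$ disjoint intervals $[m_{3l},m_{3l+2}]$, $0\leq l\leq12$, contains none of these zeros, and we take $j_0=3l$. On that interval $\alpha^A$ and $\alpha^B$ have constant sign, and $|\alpha^A|$, $|\alpha^B|$, $|\alpha^A|-|\alpha^B|$ are strictly monotone. This gives (b).

If $|\alpha^A|$ and $|\alpha^B|$ are monotone in the same direction, the two numbers in (c) are values of $|\alpha^A|-|\alpha^B|$ at two different points. If not, $\beta^A$ and $-\beta^B$ change strictly in the same direction from one site to the other. This gives (c). Finally, the $m_j$ are distinct, so $\alpha_j^S=0$ for at most one $j$. We let $k_S$ be this index if it exists, and otherwise any index compatible with the requirements.

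\medskip
By (c) we can name the two sites $i_A,i_B$ and choose a real number $d$ so that
\begin{equation}\label{eq:offset}
\beta^A(i_A)-\beta^B(i_A)<d<\beta^A(i_B)-\beta^B(i_B).
\end{equation}
Define the \emph{height} of an arc $(i,S,\iota)$ as the smaller of the levels of $(i,S)$ and $(i+1,S)$ on it. If the two levels are different, we say that the arc \emph{favors} the equation having the smaller one.

\begin{step}
The numbers $\theta_{(j,S)}$ can be chosen so that each equation $(j,S)$ is favored by an arc whose height is not the largest at its site.
\end{step}

Let $d_A=0$ and $d_B=d$. The equation $(j,S)$ links the sites $j-1$ and $j$. On the two arcs of type $S$ at either site its levels are, in some order,
\[
d_S+l_j^S\qquad\text{and}\qquad d_S+l_j^S+|\alpha_j^S|,
\]
and we can prescribe $l_j^S$ by choosing $\theta_{(j,S)}$. Let $\eta>0$ be small and $R>0$ large. Write $\{i_S,i_S+1\}=\{j',j''\}$ with $|\alpha_{j'}^S|>|\alpha_{j''}^S|$. Two paths go around the cycle from the site $i_S$ to the equation $(k_S,S)$, one starting with $j'$ and the other with $j''$. Set
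\[
l_{j'}^S=0,\qquad l_{j''}^S=\eta,\qquad l_{k_S}^S=-R,
\]
and take the remaining $l_j^S$ in $(-\eta,0)$, strictly decreasing along each path. There are three cases.

Suppose $j\neq j',j'',k_S$. At the site through which its path reaches $j$, both levels of the preceding equation exceed $d_S+l_j^S$. So the arc on which $(j,S)$ has level $d_S+l_j^S$ favors it. The other arc of type $S$ at that site is strictly higher, by (a).

Suppose $j=k_S$. Since $k_A\neq k_B$, one of the sites $j-1,j$ is not an end of the exceptional equation of the other type. At that site the arc on which $(j,S)$ has level $d_S-R$ favors it, and for $R$ large it is lower than the two arcs of the other type.

Suppose $j=j'$ or $j''$. By (b), the levels of $(j',S)$ and $(j'',S)$ are $d_S$ and $d_S+\eta$ on one arc at the site $i_S$. On the other arc they are $d_S+|\alpha_{j'}^S|$ and $d_S+\eta+|\alpha_{j''}^S|$. For $\eta$ small, the first arc favors $(j',S)$ and the second favors $(j'',S)$. By (b) again, at each site $i\in\{i_A,i_B\}$ and for each type $S'$, the larger of the heights of the two arcs of type $S'$ is within $\eta$ of $d_{S'}+\beta^{S'}(i)$. So by \eqref{eq:offset}, if $\eta$ is small, an arc of type $B$ is higher than both arcs of type $A$ at $i_A$, and an arc of type $A$ is higher than both arcs of type $B$ at $i_B$. This proves Step 3.

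\medskip
To finish, recall that the equation $(i,0)$ has the same level $\theta_{(i,0)}$ on the four arcs at the site $i$. Choose this number strictly below the largest height at the site, and strictly above all the smaller heights. Let $\sigma$ assign to $(i,0)$ an arc of largest height, and to $(j,S)$ the arc found in Step 3. The condition in Step 1 then holds.
\end{proof}

From now on we fix a rational $\eps\in(0,\kappa/2)$ for which $c_0$ is expanding.

\subsection{The range of the linearized operator}\label{subsec:range}

In this subsection $\tau=0$. We show that the identities in Lemma \ref{lm:identities} account for all the obstructions to solving the linearized system.

\begin{proposition}\label{prop:range}
Let $k\geq1$. The functionals $\Lambda_j,\Lambda',\Lambda''$ form a basis of the space of continuous functionals on $Y^k$ that vanish on $L_{c_0}X^k$.
\end{proposition}

Let $\Lambda$ be a functional in this space. On test functions it is given by distributions $F_j^S$ in the interior of $I_j^S$ and $G_i$ in $(0,1)$. Set
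\[
\Phi_j^{S\iota}(x)=F_j^S\bigl(m_jx+f^{S\iota}(x)\bigr),\qquad\text{so that}\qquad\Phi_j^{S1}=\Phi_j^{S0}\circ U_j^S.
\]
Applying $\Lambda$ to $L_{c_0}u$, with $u$ a test function on a single arc, we get from \eqref{eq:linearized}
\begin{equation}\label{eq:adjoint}
\Phi_i^{S\iota}-\Phi_{i+1}^{S\iota}+G_i=0\qquad\text{in }(0,1).
\end{equation}
Consequently
\begin{equation}\label{eq:additive}
\Phi_j^{S\iota}-\Phi_j^{S'\iota'}\quad\text{is independent of $j$, for all }S,\iota,S',\iota'.
\end{equation}
We begin with a unique continuation lemma. Let $j_*$ be the index of the largest $m_j$.

\begin{lemma}\label{lm:continuation}
Let $0<x_1\leq1$. Suppose $F_j^S$ are distributions in the interiors of the $I_j^S$, such that the $\Phi_j^{S\iota}$ vanish near $0$ and satisfy \eqref{eq:additive} in $(0,x_1)$.
\begin{enumerate}[(i)]
\item If $x_1=1$, then all the $F_j^S$ are zero.
\item If $x_1<1$, then $\Phi_j^{A0}$ and $\Phi_j^{B0}$ vanish near $x_1$ whenever $m_j>0$ and $j\neq j_*$.
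\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<x<1$. From \eqref{eq:U}, $U_j^S(x)<x$ if $m_j<0$. If $m_j>0$, then
\begin{equation}\label{eq:order}
x<U_j^B(x)<U_j^A(x)<1,\qquad\text{and $U_j^S(x)$ is strictly decreasing in $m_j$}.
\end{equation}
We may assume that some $\Phi_j^{S\iota}$ is not zero. Let $x_*\in(0,1)$ be the first point in the union of their supports. If $x_*\geq x_1$, then $x_1<1$, and for $m_j>0$ the distribution $\Phi_j^{S0}$ vanishes in $(0,U_j^S(x_1))$, which gives (ii).

Assume $x_*<x_1$. Near $x_*$ we have $\Phi_j^{S0}=0$ when $m_j>0$, and $\Phi_j^{S1}=0$ when $m_j<0$. Both signs occur, so \eqref{eq:additive} gives $\Phi_j^{A\iota}=\Phi_j^{B\iota}$ near $x_*$ for all $j$ and $\iota$. Therefore $\Delta=\Phi_j^{S1}-\Phi_j^{S0}$ is independent of both $j$ and $S$ near $x_*$, and each $\Phi_j^{S\iota}$ equals $0$ or $\pm\Delta$ there. Hence $x_*$ is in the support of $\Delta$. It follows that, for $m_j>0$, the support of $\Phi_j^{S1}$ starts exactly at $x_*$, and that of $\Phi_j^{S0}$ starts exactly at $U_j^S(x_*)$.

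Take $j\neq j_*$ with $m_j>0$. By \eqref{eq:order}, exactly one of the four terms in the relation
\[
\Phi_{j_*}^{A0}-\Phi_{j_*}^{B0}=\Phi_j^{A0}-\Phi_j^{B0}
\]
has $U_{j_*}^B(x_*)$ in its support. Since the relation holds in $(0,x_1)$, we must have $U_{j_*}^B(x_*)\geq x_1$. This is impossible if $x_1=1$, which proves (i). If $x_1<1$, it gives $U_j^S(x_*)>x_1$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:range}]
The functionals $\Lambda_j,\Lambda',\Lambda''$ are linearly independent. Their combinations are the integrals against the functions
\begin{equation}\label{eq:trivial}
F_j^S(t)=b_0\,t+b_j^S,\qquad\text{with $b_j^A-b_j^B$ independent of $j$},
\end{equation}
and $G_i(x)=b_0(m_{i+1}-m_i)\,x+b_{i+1}^A-b_i^A$. These satisfy \eqref{eq:adjoint}, so the functionals vanish on $L_{c_0}X^k$. We prove in four steps that $\Lambda$ is one of these combinations. The first three steps concern the tip $x=0$, where $t=0$.

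\setcounter{step}{0}
\begin{step}
Near $t=0$, each $F_j^S$ coincides with a finite linear combination $\widetilde F_j^S$ of the functions $|t|^s\log^l|t|$, with $s\in\{0,1,-1\}$ and $l\geq0$.
\end{step}

Let $V_j(y)=\Phi_j^{A0}(e^y)$ and $W_j(y)=\Phi_j^{B0}(e^y)$. For $y$ near $-\infty$, \eqref{eq:additive} says that
\begin{equation}\label{eq:difference}
V_j(y+\log\lambda_j)-V_j(y),\qquad W_j(y+\log\mu_j)-W_j(y),\qquad V_j(y)-W_j(y)
\end{equation}
are independent of $j$. Let $\chi$ be smooth, equal to $1$ near $-\infty$ and to $0$ for $y\geq-1$, and let $\mathbf V=(\chi V_j,\chi W_j)_j$. Since $\Lambda$ is continuous in the $C^k$ norm, the Laplace transform $\widehat{\mathbf V}(s)=\int\mathbf V(y)e^{-sy}dy$ is holomorphic for $\operatorname{Re}s<-k-1$, with polynomial growth on vertical lines.

Let $\mathbf M(s)$ be the matrix of the system \eqref{eq:algebraic}, written by subtracting consecutive values of $j$. By \eqref{eq:difference}, $\mathbf M\widehat{\mathbf V}$ is the transform of a distribution with compact support. So it is entire of exponential type, as are the entries of $\mathbf M$. By Lemma \ref{lm:algebraic}, at each $s\neq0,\pm1$ some minor of $\mathbf M(s)$ of order $2N$ is not zero. Cramer's rule then shows that $\widehat{\mathbf V}$ extends meromorphically to $\C$, with poles only at $0,\pm1$, and that its components are quotients of entire functions of exponential type.

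Thus $P\widehat{\mathbf V}$ is entire for a suitable power $P(s)$ of $s^3-s$. An entire quotient of entire functions of exponential type has exponential type, by Lindel\"of's theorem \cite{L}. By the Paley--Wiener--Schwartz theorem \cite[Chapter VII]{S}, an entire function of exponential type with polynomial growth on a vertical line is the Laplace transform of a distribution with compact support. Hence $P(d/dy)\mathbf V=0$ near $-\infty$, and Step 1 follows.

\begin{step}
For some $j$, the function $\widetilde F_j^B$ is affine.
\end{step}

Each $\widetilde F_j^S$ is analytic on the half line $m_jt>0$, which contains the interior of $I_j^S$. The four curves \eqref{eq:curves} are straight on $[0,1/9]$. So by analytic continuation the family $\widetilde F$ satisfies \eqref{eq:additive} in $(0,1/9)$, and we can apply Lemma \ref{lm:continuation}(ii) to $F-\widetilde F$ with $x_1=1/9$. Take two distinct indices $j,l\neq j_*$ with $m_j,m_l>0$, and let
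\[
\Omega(x,y)=\widetilde F_j^B(m_jx+y)-\widetilde F_l^B(m_lx+y).
\]
The lemma, together with \eqref{eq:additive} for $F$, gives for $x$ near $1/9$
\[
\Omega\bigl(x,f^{B0}(x)\bigr)=\widetilde F_j^A\bigl((m_j+\kappa)x\bigr)-\widetilde F_l^A\bigl((m_l+\kappa)x\bigr).
\]
The right hand side is analytic. It equals $\Omega(x,2\kappa x)$ to the left of $1/9$, and therefore on both sides. So the analytic function $\Omega(x,2\kappa x+z)-\Omega(x,2\kappa x)$ vanishes along the curve $z=z(x):=\kappa(q(x)-x)$. Notice that $z(x)$ vanishes to infinite order at $1/9$, and $z(x)\neq0$ for $x>1/9$.

If this analytic function were not identically zero, it would have the form $z^p\,(\Omega_0(x)+O(z))$, with $\Omega_0$ analytic and not identically zero. But then $\Omega_0(x)=O(z(x))$ for $x>1/9$, so $\Omega_0$ would vanish to infinite order at $1/9$, a contradiction. Hence $\partial_y\Omega=0$, that is,
\[
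(\widetilde F_j^B)'(m_jx+y)=(\widetilde F_l^B)'(m_lx+y)
\]
in an open set of the plane. Since $m_j\neq m_l$, both sides are constant.

\begin{step}
After subtracting from $\Lambda$ a functional of the form \eqref{eq:trivial}, all the $F_j^S$ and $G_i$ are zero.
\end{step}

Subtracting a multiple of $\Lambda''$, we may assume that the affine function in Step 2 is constant. Let $V_j,W_j$ now denote the functions formed with $\widetilde F$. They satisfy \eqref{eq:difference} on all of $\R$. They are combinations of functions $y^le^{sy}$ with $s$ real, and such a combination is periodic only if it is constant.

One of the $W_j$ is constant, so the second expression in \eqref{eq:difference} is zero for all $j$, and all the $W_j$ are constant. By the third expression, the $V_j$ differ by constants. By the first, $V_0$ has period $\log\lambda_0-\log\lambda_1\neq0$. So all the $\widetilde F_j^S$ are constant, and $\widetilde F_j^A-\widetilde F_j^B$ is independent of $j$. This family has the form \eqref{eq:trivial}, and we subtract it. Then $F=0$ by Lemma \ref{lm:continuation}(i), and $G_i=0$ by \eqref{eq:adjoint}.

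\begin{step}
The remaining functional is zero.
\end{step}

It vanishes on test functions, so it is a combination of derivatives of orders $1,\dots,k$ of the components at the end points. Fix a tip $x_0$ and an order $1\leq l\leq k$, and write $t_0$ for the corresponding end of each $I_j^S$. All the powers below are multiplied by a cutoff function equal to $1$ near that end and to $0$ near the other one. Let $|m_j+a|^{l+1}v_j$ and $|m_j+b|^{l+1}v_j'$ be the values of the functional on $|t-t_0|^l$, placed in the components $(j,A)$ and $(j,B)$ respectively. Let $v_i''$ be its value on $|x-x_0|^l$, placed in the component $(i,0)$.

Take $u=|x-x_0|^l$ on a single arc. Since the curves are straight near the tip, \eqref{eq:linearized} shows, with $s=-l-1$, that each of the four differences
\[
v_{i+1}-v_i,\qquad\lambda_{i+1}^sv_{i+1}-\lambda_i^sv_i,\qquad v_{i+1}'-v_i',\qquad\mu_{i+1}^sv_{i+1}'-\mu_i^sv_i'
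\]
equals $v_i''$. So $v,v'$ solve \eqref{eq:algebraic} with $s\leq-2$. Lemma \ref{lm:algebraic} gives $v=v'=0$, and then $v''=0$. This holds for both tips and all $l$, and the proof is complete.
\end{proof}

\subsection{Existence of solutions to \eqref{eq:system}}\label{subsec:existence}

\begin{theorem}\label{thm:existence}
There is $C$ such that, for all sufficiently small $\tau=(\delta,\nu)$ with $\delta>0$, the system \eqref{eq:system} has a solution $u\in X^2$ with $\|u\|_2\leq C\delta$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:expanding}, Theorem \ref{thm:functional} applies to $c_0$ with some $k\geq3$. The range $L_{c_0}X^k$ is closed. So by Proposition \ref{prop:range} it is the kernel, for $\tau=0$, of the map
\[
\boldsymbol\Lambda_\tau=(\Lambda_0,\dots,\Lambda_{N-1},\Lambda',\Lambda''):Y^k\to\R^{N+2}.
\]
Let $Z$ be a complement of the range. Then $\boldsymbol\Lambda_\tau$ is injective on $Z$ for $\tau=0$, and by continuity for all small $\tau$.

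Apply Theorem \ref{thm:functional}(ii) with $g=-E(\tau,0)$. By \eqref{eq:quasilinear} and \eqref{eq:error}, we obtain $u$ with $\|u\|_{k-1}\leq C\delta$ and $E(\tau,u)\in Z$. Lemma \ref{lm:identities} gives $\boldsymbol\Lambda_\tau E(\tau,u)=0$, and therefore $E(\tau,u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Carry out the construction for each of the $r$ values of $\p$. Fix $\nu>0$ small, and then $\delta>0$ much smaller, the same for all $r$ constructions. The solutions given by Theorem \ref{thm:existence} satisfy
\[
y_\gamma''\leq-2\nu+C\delta<0,
\]
so Proposition \ref{prop:converse} applies to them.

We now have one region near each point of $\Sigma$. It is bounded by an inner arc and an outer arc having the same ends, which come from the lower and upper curves. By Lemma \ref{lm:assembly}, every choice of one of the two arcs of each region determines a convex body with $0$ in its interior, and the connecting segments do not depend on the choice. Let $K_0$ be the body obtained with all the inner arcs. Any other of these bodies is the union of $K_0$ and the regions whose outer arc is chosen. The regions are disjoint, and each meets $K_0$ only along its inner arc, which contains no segments.

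For each value of $\p$, add to $K_0$ either all the regions in $\mathcal F$ or all the regions in $\mathcal F'$. This gives $2^r$ distinct convex bodies, contained in $\{1+\delta\xi>0\}$ because $\delta$ is small. By Proposition \ref{prop:converse}(ii), any two of them satisfy the hypotheses of Lemma \ref{lm:projective}. Their images under $\Pi$ then have all the properties in the theorem for the points $0$, $e_0/\delta$, $e_1/\delta$. Finally, apply the affine map sending these points to $p_0,p_1,p_2$. It multiplies all lengths on a given line by the same factor, and so it preserves equality of X-rays.
\end{proof}

Combining Theorem \ref{thm:main} with the results of \cite{V} quoted in the introduction, we have the following answers to Hammer's question for point sources.
\begin{enumerate}
\item Any three noncollinear sources distinguish the convex bodies that avoid them. No two sources do, even if directed X-rays are used.
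\item Any four sources with no three collinear distinguish all convex bodies. No three noncollinear sources do.
\end{enumerate}
In both negative statements there is no bound on the number of bodies sharing the same data.

\begin{remark}\label{rmk:final}\rm
Our examples have one source inside the bodies and two outside. This agrees with the uniqueness theorems in the introduction, which rule out two interior sources and three exterior ones. The bodies have corners at the tips of the regions, and we do not know whether they can be taken smooth. Theorem \ref{thm:main} says nothing about three collinear sources. In that case the three pencils become parallel under one projective map, and the configuration in Section \ref{subsec:configuration} would have to be replaced by a different one.
\end{remark}

\end{document}
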